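\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\epsilon}
\newcommand{\Qb}{Q_{\rm bb}}
\newcommand{\Qs}{Q_{\rm st}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
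\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sponge-layer truncation for wave equations is exponentially accurate up to a sharp logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider black-box scattering for linear wave equations in homogeneous or periodic media, including anisotropic elastic solids, photonic crystals, and waveguides with backward modes. Away from a discrete set of frequencies, we prove that one explicit damping term, in a layer $L$ wavelengths thick around a region of comparable size, replaces the radiation condition with error $\exp(-cL/\log L)$. No complex scaling is used. We also prove that this rate is optimal: for the scalar wave equation, no damping profile does better on any open set of frequencies and angles of incidence.
\end{abstract}

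\section{Introduction}

There are two standard ways to truncate a wave problem with an absorbing layer. The older one adds a damping term $\sigma(x)\geq0$ to the equation. It is called a sponge layer, a complex absorbing potential, or an adiabatic absorber \cite{IO,CKKR,MPNE}. The newer one is B\'erenger's perfectly matched layer (PML) \cite{Be}, which continues the equation to complex coordinates.

The attraction of the PML is its exponential accuracy. At fixed frequency this is classical; see, e.g., \cite{LS,BP}. At high frequency it was proved for the Helmholtz equation in \cite{GLS} for radial layers and by Averseng, Galkowski, and Spence \cite{AGS} for Cartesian layers, and then for Maxwell's equations in \cite{OSWZ}. All these results assume that the medium is homogeneous and isotropic outside the scatterer. Without this assumption the standard PML can fail. It can amplify waves whose phase and group velocities cross the layer in opposite directions, as happens in anisotropic solids and in waveguides \cite{BFJ,Loh}, and it is not reflectionless in periodic media \cite{OZAJ}.

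In these cases one falls back on the sponge layer, which is dissipative and so cannot be unstable. The question is then how thick the layer has to be \cite{OZAJ}, \cite[\S7.3]{Jo}. Coupled-mode calculations and experiments in \cite{OZAJ} give reflections that decay algebraically in the thickness for profiles of finite smoothness, and faster for smooth profiles. To our knowledge, the best rigorous error bound for scattering solutions is $O(k^{-\infty})$, for the Helmholtz equation at frequency $k$. This bound comes from propagation of singularities; see \cite[\S1]{AGS} and \cite[Theorem 4.7]{GGGLS}. (Exponentially small errors are known for resonances exponentially close to the real axis \cite{St}, whose states barely reach the layer.) In the other direction, causality bounds such as \cite{Roz} only exclude reflections smaller than $e^{-CL}$ for a layer of thickness $L$.

This paper determines the optimal rate, and shows that a single profile attains it in a wide class of media.

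\begin{informaltheorem}
Consider a lossless symmetric hyperbolic system that is homogeneous or periodic outside a scatterer of diameter $k$ wavelengths. Suppose that the frequency avoids the thresholds of the exterior medium, and that the solution operator is polynomially bounded in $k$ (much faster growth is also allowed).

Then a sponge layer of $L$ wavelengths, where $\log^2k\ll L\leq k$, truncates the problem with error $\exp(-cL/\log k)$. Its profile is explicit and depends only on $k$ and $L$.

Conversely, for the scalar wave equation, every sponge layer of $L$ wavelengths has reflection coefficient at least $\exp(-CL/\log L)$ somewhere in any given open set of frequencies and angles.
\end{informaltheorem}

Compared with the best sponge layer, a PML of bounded strength therefore gains exactly one logarithm in the exponent.

\section{Statement of the main results}

We measure length in units comparable to the wavelength. The frequency $\omega$ is then of order one, and the large parameter $k$ is the size of the scatterer. In a homogeneous medium, the substitution $x=ky$ gives the usual high-frequency problem.

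\subsection{Wave operators and the black-box framework}

Let $\Omega\subset\R^d_x\times\R^{d'}$ be open, with $d\geq1$ and $d'\geq0$. The second factor carries the cross-section of a waveguide or plate. All cutoffs and supports refer to the variable $x$ alone. A \emph{wave operator} is a self-adjoint operator $P$ on $L^2(\Omega;\mathbb C^m)$ such that
\begin{equation}\label{e:comm}
\phi\,\cD(P)\subset\cD(P),\qquad [P,\phi]=-iV\cdot\nabla\phi\qquad\text{for all }\phi\in C_b^\infty(\R^d),
\end{equation}
where $V=(V_1,\dots,V_d)$ are bounded measurable Hermitian matrices. The main example is $M^{-1/2}(-i\sum A_j\partial_j)M^{-1/2}$, with $A_j$ constant and Hermitian, $M$ bounded and uniformly positive, and a local energy-conserving boundary condition. Acoustics, electromagnetism, and elasticity all have this form.

In the spirit of \cite{SZ}, we also allow a \emph{black box} over a compact subset of $\R^d$. The part of $L^2$ over this set is replaced by an arbitrary Hilbert space. Then \eqref{e:comm} is required only for $\phi$ constant near the set, and such a $\phi$ acts on the black box as that constant. Two wave operators \emph{agree} on an open set $U\subset\R^d$ if their Hilbert spaces and matrices $V$ coincide over $U$, their domains contain the same elements supported in $U$, and they act in the same way on these elements.

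The \emph{background} is a wave operator $P_0$ without black box which, together with its matrices $V$, is invariant under a lattice of translations in $x$. After a linear change of variables, these are $T_\ell u:=u(\cdot+\ell)$, $\ell\in\Z^d$. By \eqref{e:comm}, $e^{-i\xi\cdot x}P_0e^{i\xi\cdot x}=P_0+\xi\cdot V$. The Bloch transform $u\mapsto\sum_\ell e^{-i\xi\cdot(x+\ell)}T_\ell u$ (see \cite{Ku}) therefore decomposes $P_0$ into self-adjoint operators
\[
P(\xi)=P(0)+\xi\cdot V
\]
acting on periodic functions. Up to a unitary equivalence commuting with $V$, these depend only on the quasimomentum $\xi\in\T^d:=(\R/2\pi\Z)^d$. A unit vector $e\in\ker(P(\xi)-\omega)$ is a Bloch wave, with group velocity $\langle Ve,e\rangle\in\R^d$. Let
\[
\cN(\xi,\omega):=\big\{\nu\in S^{d-1}:\ \langle\nu\cdot Ve,e\rangle>0\text{ for all }0\neq e\in\ker(P(\xi)-\omega)\big\}.
\]

\begin{definition}
A frequency $\omega\in\R$ is \emph{regular} if, for every $\xi$, it lies outside the essential spectrum of $P(\xi)$ and $\cN(\xi,\omega)\neq\emptyset$.
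\end{definition}

Fix a compact set $I$ of regular frequencies. Fix also a compact set $\Qb\ni0$, a compact convex set $K$ whose interior contains $\Qb$, and a bounded polytope
\[
\Qs=\{x\in\R^d:\ n_j\cdot x<1,\ j=1,\dots,J\}.
\]
The scatterer lies in $k\Qb$, the data and the observations lie in $kK$, and the layer starts at the boundary of $k\Qs$. We assume the following \emph{no-return condition}, which implies $K\subset\Qs$:
\begin{equation}\label{e:return}
\text{for all }(\xi,\omega)\in\T^d\times I\text{ and }y\notin\Qs\text{ there is }\nu\in\cN(\xi,\omega)\text{ with }\nu\cdot y\notin\nu\cdot K.
\end{equation}
The next proposition, proved in \S\ref{s:background}, shows that these assumptions are mild.

\begin{proposition}[Verification of the assumptions]\label{p:hyp}\
\begin{enumerate}
\item[(i)] Let $P_0=-iV\cdot\nabla$ on $\R^d$, where $V$ is constant and $\xi\cdot V$ has constant rank for $\xi\neq0$. Then any compact subset of $\R\setminus\{0\}$ consists of regular frequencies, provided the lattice is chosen fine enough.
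\item[(ii)] For any background, if an open set $\mathcal O\subset\R$ meets the essential spectrum of no $P(\xi)$, then the non-regular frequencies in $\mathcal O$ form a discrete subset of $\mathcal O$. One can take $\mathcal O=\R\setminus\{0\}$ if $P_0=M^{-1/2}(-iA\cdot\nabla)M^{-1/2}$ on $\R^d$, with $\xi\cdot A$ of constant rank and $M\in L^\infty$ periodic.
\item[(iii)] Condition \eqref{e:return} holds whenever $\Qs$ contains a sufficiently large ball. It holds for every $\Qs\supset K$ if, for each $(\xi,\omega)\in\T^d\times I$, all Bloch waves in $\ker(P(\xi)-\omega)$ have the same group velocity.
\end{enumerate}
\end{proposition}

Part (ii) also applies, with $\mathcal O=\R\setminus\{0\}$, to acoustic and elastic waveguides and plates with bounded Lipschitz cross-section, by Rellich's theorem and Korn's inequality. The last hypothesis in (iii) holds when the bands at frequencies in $I$ have constant multiplicity, and in particular in homogeneous isotropic media.

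\subsection{Definition of the damped operators}\label{s:def}

Given $0<L\leq k$, define
\begin{equation}\label{e:profile}
\varsigma_k(s):=\frac1{\log k}\,\frac{\exp(-k^{1-3s})}{1+k^{2-3s}},\qquad
\sigma(x):=\sum_{j=1}^J\big(1_{(0,\infty)}\varsigma_k\big)\Big(\frac{n_j\cdot x-k}{L}\Big).
\end{equation}
Thus $\sigma\geq0$, and $\sigma=0$ on $k\Qs$. When $\Qs$ is a box, this is a Cartesian layer.

Let $P$ be a wave operator with black box over $k\Qb$ that agrees with $P_0$ outside $k\Qb$. Let $P_\tr$ be a wave operator with the same black box that agrees with $P$ on $(k+L)\Qs$. Typically, $P_\tr$ is the restriction of $P$ to a bounded domain containing $(k+L)\Qs$, with a reflecting boundary condition. The damped operator is
\[
P_\sigma:=P_\tr-i\sigma\Gamma ,
\]
where $\Gamma$ is a constant Hermitian matrix. We assume that, for some constant $C_*$, the matrices $V$ of $P_\tr$ are bounded by $C_*$, that $0\leq\Gamma\leq C_*$, and that
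\begin{equation}\label{e:Gamma}
\|v\|\leq C_*\big(\|\Gamma v\|+\|(\widetilde P-\omega)v\|\big),\qquad\omega\in I.
\end{equation}
Here either $\widetilde P=P_0$ and $v\in\cD(P_0)$, or $\widetilde P=P_\tr$ and $v\in\cD(P_\tr)$ is supported outside $k\Qs$.

The choice $\Gamma=\Id$ is always allowed. If $0\notin I$ and the operators have the form $\left(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\right)$, then $\Gamma$ may instead be the projection onto the first component. Indeed, $f=(\widetilde P-\omega)v$ satisfies
\[
\omega(\|v_2\|^2-\|v_1\|^2)=\Re\big(\langle f_1,v_1\rangle-\langle f_2,v_2\rangle\big).
\]
This second choice gives the complex absorbing potential $B^*B-\omega^2-i\omega\sigma$.

\subsection{The main results}

Let $\chi:=1_{kK}$. For $\Im z>0$, let $R(z):=(P-z)^{-1}$ and $\Lambda(z):=\|\chi R(z)\chi\|$. For real $\omega$, the outgoing solution operator $\chi R(\omega)\chi$ is the weak limit of $\chi R(\omega+i\e)\chi$ as $\e\downarrow0$. If this limit exists we put $\Lambda(\omega):=\limsup_{\e\downarrow0}\Lambda(\omega+i\e)$, and otherwise we put $\Lambda(\omega):=\infty$.

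\begin{theorem}[Accuracy of sponge-layer truncation]\label{t:main}
There are $C,c,k_0,\e_0>0$, depending only on $P_0$, $I$, $\Qb$, $K$, $\Qs$, and $C_*$, such that the following holds. Let
\[
k\geq k_0,\qquad C\log^2k\leq L\leq k,\qquad N:=\frac L{\log k},\qquad z\in I+i[0,\e_0].
\]
If $\Lambda(z)<e^{cN}$, then $P_\sigma-z$ is invertible, $\|(P_\sigma-z)^{-1}\|\leq C(k+\Lambda(z))$, and
\begin{equation}\label{e:main}
\big\|\chi R(z)\chi-\chi(P_\sigma-z)^{-1}\chi\big\|\leq\exp\Big(-\frac{cL}{\log k}\Big).
\end{equation}
\end{theorem}

For comparison with \cite[Theorem 2.1]{AGS}, we state the Helmholtz case in the usual variables. Let $\mathsf P=-k^{-2}\mathsf m^{-1}\nabla\cdot(\mathsf A\nabla)$ outside a Dirichlet or Neumann obstacle contained in $\Qb$. Here $\mathsf A$ and $\mathsf m$ are fixed, bounded, uniformly positive, and equal to $\Id$ and $1$ outside $\Qb$. Let $R_{\mathsf P}=(\mathsf P-1-i0)^{-1}$, whose cutoffs we assume to exist as norm limits from the upper half-plane. Let $\mathsf P^D$ be the Dirichlet truncation of $\mathsf P$ to any open set containing $(1+w)\Qs$.

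\begin{corollary}[The Helmholtz equation]\label{c:helm}
For every polytope $\Qs\supset K$ there are $C,c,k_0>0$ such that the following holds. Let $k\geq k_0$ and $Ck^{-1}\log^2k\leq w\leq1$, and define $\sigma$ with $L=wk$. If $\|1_{\Qs}R_{\mathsf P}1_{\Qs}\|\leq\exp(cwk/\log k)$, then
\[
\big\|R_{\mathsf P}-\big(\mathsf P^D-1-i\sigma(k\,\cdot)\big)^{-1}\big\|_{L^2(K)\to H^1_k(K)}\leq\exp\Big(-\frac{cwk}{\log k}\Big),
\]
where $\|u\|_{H^1_k}^2=\|u\|^2+\|k^{-1}\nabla u\|^2$ and the norms are taken outside the obstacle.
\end{corollary}

For any such scatterer, the cut-off resolvent is polynomially bounded for most $k$ \cite{LSW}. In the time domain no resolvent bound is needed at all.

\begin{corollary}[Accuracy for long times]\label{c:time}
Let $k,L,N,c,\e_0$ be as in Theorem \ref{t:main}, and let $f(t)=\chi f(t)$ be square integrable on $(0,\infty)$. Let $(\partial_t+iP)U=f$ and $(\partial_t+iP_\sigma)U_\sigma=f$, with zero initial data. Then, for $\e_0^{-1}\leq T<e^{cN}$,
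\[
\|\chi U-\chi U_\sigma\|_{L^2(0,T)}\leq3e^{-cN}\|f\|_{L^2(0,\infty)}+6T\|\hat f(\cdot+i/T)\|_{L^2(\R\setminus I)},
\]
where $\hat f(z):=(2\pi)^{-1/2}\int_0^\infty e^{izt}f(t)\,dt$.
\end{corollary}

The last norm is $O(e^{-c'N})$ for a pulse $e^{-i\omega_0t-(t-N)^2/N}f_0$ with $\omega_0$ in the interior of $I$.

Our second theorem concerns $u_{tt}+\sigma(x_1)u_t=\Delta u$ in $\{x_1<L\}$, with a Dirichlet or Neumann condition at $x_1=L$. Now $\sigma$ is \emph{any} nonnegative integrable function supported in $[0,L]$. A plane wave with frequency $\omega$ and angle of incidence $\vartheta$ gives the problem
\begin{equation}\label{e:ode}
-y''-\kappa^2y-i\omega\sigma y=0,\qquad y=e^{i\kappa x}+\cR_\sigma(\omega,\vartheta)e^{-i\kappa x}\ \text{ for }x<0,\qquad\kappa:=\omega\cos\vartheta,
\end{equation}
with $y(L)=0$ or $y'(L)=0$. This problem defines the reflection coefficient $\cR_\sigma$.

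\begin{theorem}[The logarithm is sharp]\label{t:sharp}
Let $\mathcal U\subset(0,\infty)\times[0,\pi/2)$ be compact with nonempty interior. There are $C,c,L_0>0$ such that, for $L\geq L_0$,
\[
\exp\Big(-\frac{CL}{\log L}\Big)\leq\inf_{0\leq\sigma\in L^1(0,L)}\ \sup_{\mathcal U}|\cR_\sigma|\leq\exp\Big(-\frac{cL}{\log L}\Big).
\]
The upper bound holds for $\sigma(x)=\varsigma_L(x/L)$.
\end{theorem}

The lower bound assumes nothing about the size, regularity, or monotonicity of $\sigma$, and $\sigma$ may depend on $L$ and $\mathcal U$. By contrast, a PML with profile $\sigma$ has reflection coefficient of modulus $\exp(-2\cos\vartheta\int\sigma)$.

\begin{remark}
The exponents in Theorems \ref{t:main} and \ref{t:sharp} have the same order when $L\geq k^\alpha$ for a fixed $\alpha>0$. We do not claim that \eqref{e:main} is optimal for thinner layers. Also, the lower bound uses both an interval of frequencies and an interval of angles. It does not exclude faster rates for a layer tuned to one frequency, or for special systems.
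\end{remark}

\paragraph{Overview of the proofs.}
A wave can return from the layer only by changing its quasimomentum. Up to an error $O(e^{-k})$, the profile \eqref{e:profile} equals a function $W$ that is analytic in a strip of width comparable to $N$, and is bounded there by a multiple of $\rho:=W+k^{-1}$. When there is no scatterer, Theorem \ref{t:main} follows from three facts.
\begin{enumerate}
\item The operator $\rho^{1/2}(P_0-z-iW\Gamma)^{-1}\rho^{1/2}$ is bounded uniformly in $k$ (Theorem \ref{t:free}).
\item Conjugation by a suitable exponential weight in quasimomentum, with exponent of order $N$, fixes $P_0$ and changes $W$ by a small multiple of $\rho$. By the first fact, the damped resolvent then changes the quasimomentum by a fixed amount only with amplitude $e^{-cN}$ (Lemma \ref{l:momentum}).
\item A solution with nearly fixed quasimomentum has positive energy flux in certain directions. The energy identity then makes it exponentially small upstream of its source (Lemma \ref{l:upstream}).
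\end{enumerate}
We use these facts to compare the layer with one twice as large, and then sum over dyadic scales. This avoids any need for a formula for the Green's function, or for regularity of the coefficients. The scatterer and the outer boundary are added by an exact gluing identity.

The first fact is a dissipative commutator estimate in the spirit of \cite{Roy}, and our notion of regular frequency is modelled on the thresholds of \cite{GN}. The second is the argument of Combes and Thomas \cite{CT} with position and momentum exchanged; related weights appear in adiabatic theory \cite{Ma}. As in \cite{AGS}, the gluing step represents the solution outside the scatterer by a free resolvent.

For the lower bound, suppose that the reflection is at most $e^{-A}$, and let $\Phi(x)=\int_0^x\sigma$. We estimate a high derivative of the reflection coefficient with respect to the damping strength, from above by complex analysis and from below by positivity of a Green's function. The result is that $\log(1/\Phi)$ can drop by at most a constant factor over a distance $cA$. To go from $\Phi\leq e^{-cA}$ to $\Phi\sim1$ therefore takes a distance $cA\log A$. The same double-exponential shape and the same rate are familiar from numerical quadrature \cite{TM,Su}.

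\paragraph{Why we assume regularity and the no-return condition.}
Regularity excludes, in particular, waves with zero group velocity, which do not travel to the layer. Condition \eqref{e:return} matters only where bands cross. There, several group velocities share one quasimomentum, and the layer may convert one into another. The condition says that no path with these velocities can leave $K$, reach the layer, and come back.

\section{Results about the background medium}\label{s:background}

For $a\in L^\infty(\T^d)$, let $a(D)$ be multiplication by $a(\xi)$ in the Bloch representation. This operator commutes with $P_0$, $V$, and $\Gamma$. Moreover, $e^{i\ell\cdot D}=T_\ell$, and multiplication by $e^{i\eta\cdot x}$ shifts the quasimomentum by $\eta$. We use the metric on $\T^d$ given by
\[
\dist(\xi,\xi')^2:=\sum_{j=1}^d|e^{i\xi_j}-e^{i\xi_j'}|^2\leq|\xi-\xi'|^2,
\]
and we write $\Pi_{\xi,t}:=1_{B(\xi,t)}(D)$ and $\Pi^\perp_{\xi,t}:=\Id-\Pi_{\xi,t}$.

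Suppose that $\omega_0$ is regular and $\nu\in\cN(\xi_0,\omega_0)$. Split $e\in\cD(P(\xi_0))$ as $e_0+e_1$, with $e_0$ in the finite-dimensional space $\ker(P(\xi_0)-\omega_0)$ and $e_1$ orthogonal to it. Then $\langle\nu\cdot Ve_0,e_0\rangle\geq c\|e_0\|^2$ and $\|e_1\|\leq C\|(P(\xi_0)-\omega_0)e\|$. Hence
\begin{equation}\label{e:fibre}
c\|e\|^2\leq\langle\nu\cdot Ve,e\rangle+C\|(P(\xi)-\omega)e\|^2
\end{equation}
at $(\xi,\omega)=(\xi_0,\omega_0)$. Since $V$ is bounded, \eqref{e:fibre} holds with other constants throughout a neighbourhood of $(\xi_0,\omega_0)$. In particular, $\nu\in\cN(\xi,\omega)$ in that neighbourhood.

\begin{lemma}[Uniform positivity of the flux]\label{l:positive}
There are $r,\delta,c,C>0$ such that, for each $(\xi,\omega)\in\T^d\times I$, some set $\cF(\xi,\omega)$ of at most $C$ unit vectors has the following two properties. First, every $y\notin\Qs$ satisfies $\dist(\nu\cdot y,\nu\cdot K)\geq\delta$ for some $\nu\in\cF(\xi,\omega)$. Second, for all $\nu\in\cF(\xi,\omega)$ and $v\in\cD(P_0)$,
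\begin{equation}\label{e:positive}
c\|v\|^2\leq\langle\nu\cdot Vv,v\rangle+C\|(P_0-\omega)v\|^2+C\|\Pi^\perp_{\xi,11r}v\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(\xi_0,\omega_0)$. The set $\cN(\xi_0,\omega_0)$ is open in the sphere and nonempty, so it contains a basis of $\R^d$. For $\delta>0$ and finite $\cF\subset\cN(\xi_0,\omega_0)$ containing this basis, the sets
\[
\{y\notin\Qs:\ \dist(\nu\cdot y,\nu\cdot K)\leq\delta\text{ for all }\nu\in\cF\}
\]
are compact and form a decreasing directed family. By \eqref{e:return} their intersection is empty, so one of them is empty. For this $\cF$, \eqref{e:fibre} holds for all $\nu\in\cF$ in a neighbourhood of $(\xi_0,\omega_0)$.

Cover $\T^d\times I$ by finitely many such neighbourhoods. Choose $r$ so that each set $B(\xi,11r)\times\{\omega\}$ lies in one of them. To obtain \eqref{e:positive}, integrate \eqref{e:fibre} over $B(\xi,11r)$ and use the boundedness of $V$ on the complement.
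\end{proof}

For fixed $\omega$, we say that $\nu$ is \emph{forward at $\xi$} if \eqref{e:positive} holds with $4r$ in place of $11r$. By the triangle inequality,
\begin{equation}\label{e:forward}
\text{every }\nu\in\cF(\xi,\omega)\text{ is forward at every }\xi'\text{ with }\dist(\xi,\xi')\leq7r.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:hyp}]
(i) The operator $P(\xi)$ is the direct sum of the matrices $(\xi+\gamma)\cdot V$, with $\gamma$ in the dual lattice. By the rank assumption, the nonzero eigenvalues of $\eta\cdot V$ have modulus at least $c|\eta|$. The nonzero spectrum of $P(\xi)$ is therefore discrete. For a fine lattice, at most one $\gamma$ contributes to $\ker(P(\xi)-\omega)$, and $\omega^{-1}(\xi+\gamma)\cdot V$ is the identity on this kernel.

(ii) We follow \cite{GN}. Near any point of $\R^d\times\mathcal O$, a Riesz projection reduces $P(\xi)$ to a matrix that is analytic in $\xi$. Hence the sets $\Sigma_p:=\{(\xi,\omega):\dim\ker(P(\xi)-\omega)=p\}$, $p\geq1$, form a locally finite family of semianalytic sets. By the stratification theorem for analytic maps \cite{Ha}, each is a locally finite union of analytic submanifolds on which the function $\omega$ is either constant or without critical points. By periodicity in $\xi$, we need only consider the strata that meet $[0,2\pi]^d\times\mathcal O$. The constant values taken on these strata form a discrete subset of $\mathcal O$.

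Suppose that $\omega_0$ is not one of these values and that $(\xi_0,\omega_0)\in\Sigma_p$. Then there is a smooth curve $(\xi(t),\omega_0+t)$ in $\Sigma_p$ with $\xi(0)=\xi_0$. The multiplicity is constant along the curve, so the eigenprojection $\pi(t)$ is a Riesz projection and is continuous in $t$. For $e\in\ker(P(\xi_0)-\omega_0)$,
\[
0=\big\langle(P(\xi(t))-\omega_0-t)\pi(t)e,e\big\rangle=\big\langle((\xi(t)-\xi_0)\cdot V-t)\pi(t)e,e\big\rangle .
\]
Dividing by $t$ and letting $t\to0$ gives $\langle\xi'(0)\cdot Ve,e\rangle=\|e\|^2$. Thus $\omega_0$ is regular.

For the second assertion, let $e_n$ be a singular Weyl sequence for $P(\xi)$ at $\omega$. Put $g_n=M^{-1/2}e_n$ and $A_\xi=A\cdot(-i\nabla+\xi)$. Then $A_\xi g_n$ is bounded in $L^2$. By the rank assumption, the component $g_n'$ of $g_n$ orthogonal to $\ker A_\xi$ is bounded in $H^1$, so it tends to zero in $L^2$. Hence $\omega=\lim\langle A_\xi g_n,g_n'\rangle=0$.

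(iii) By \eqref{e:fibre} and compactness, there are finitely many bases of $\R^d$ such that each $\cN(\xi,\omega)$ contains one of them. For each basis, the set of $y$ with $\nu\cdot y\in\nu\cdot K$ for all its elements $\nu$ is bounded. This proves the first assertion. Under the second hypothesis, $\cN(\xi,\omega)$ contains an open hemisphere. If $y\notin K$, the set $\{\nu:\nu\cdot y\notin\nu\cdot K\}$ is open, nonempty, and symmetric, so it meets this hemisphere.
\end{proof}

\section{Results about the free damped resolvent}\label{s:free}

In \S\S\ref{s:free}--\ref{s:proof}, the constants $C,c>0$ may change from line to line and depend only on the data listed in Theorem \ref{t:main}. We take $\e_0$ small, and $k$ and $N/\log k$ large. Any fixed power of $k$ can then be absorbed in $e^{-cN}$ by decreasing $c$. Unless stated otherwise, $\omega:=\Re z\in I$ and $0<\Im z\leq\e_0$. All the operators that we invert are then invertible by dissipativity, with inverses of norm at most $1/\Im z$.

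The goal of this section is the following result.

\begin{theorem}[Agreement away from the layer]\label{t:agree}
The operator $F_0:=P_0-z-i\sigma\Gamma$ satisfies
\[
\|F_0^{-1}\|\leq Ck\qquad\text{and}\qquad\big\|\chi\big(F_0^{-1}-(P_0-z)^{-1}\big)\chi\big\|\leq e^{-cN}.
\]
\end{theorem}

We work with the analytic function $W_{k,L}(x):=\sum_j\varsigma_k((n_j\cdot x-k)/L)$. Since $\varsigma_k\leq e^{-k}$ on $(-\infty,0]$ and $\varsigma_k\geq c/\log k$ on $[2/3,\infty)$,
\begin{equation}\label{e:sigma}
0\leq W_{k,L}-\sigma\leq Ce^{-k},\qquad\sigma\geq c/\log k\ \text{ outside }(k+2L/3)\Qs.
\end{equation}
Let $W$ be either $W_{k,L}$ or $W_{2k,2L}$, and put
\[
F:=P_0-z-iW\Gamma,\qquad\rho:=W+k^{-1},\qquad\|u\|_\pm:=\|\rho^{\pm1/2}u\|.
\]

\begin{lemma}[Properties of the profile]\label{l:profile}
We have $0\leq W\leq C/\log k$ on $\R^d$, $W\leq Ce^{-k}$ on $k\Qs$, and $W\geq k^{-1}$ for $|x|\geq C_0k$, where $C_0$ depends only on $\Qs$. Moreover,
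\begin{equation}\label{e:analytic}
|\partial^\alpha W|\leq|\alpha|!\,(C/N)^{|\alpha|}\rho\qquad\text{for }|\alpha|\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Only \eqref{e:analytic} needs proof. Let $s\in\R$ and $s'\in\mathbb C$ with $|s'-s|\leq(3\log k)^{-1}$. Then $k^{-3s'}=k^{-3s}e^\zeta$ with $|\zeta|\leq1$, and $\Re e^\zeta\geq1/6$. Therefore
\[
|\varsigma_k(s')|\leq\frac{6}{(1+k^{2-3s})\log k}\leq6\big(e\,\varsigma_k(s)+k^{-1}\big),
\]
where we treated $s\geq1/3$ and $s\leq1/3$ separately in the last step. The result follows from Cauchy's estimates and the chain rule.
\end{proof}

In particular, $k^{-1}\leq\rho\leq1$ and $|\nabla\log\rho|\leq C/N$, so that
\begin{equation}\label{e:temperate}
\rho(x+y)\leq e^{C|y|/N}\rho(x),\qquad\|T_\ell u\|_\pm\leq e^{C|\ell|/N}\|u\|_\pm .
\end{equation}

We next fix a finite smooth partition of unity on $\T^d$ whose members $\sum_\ell a_{\mu,\ell}e^{i\ell\cdot\xi}$ are supported in balls $B(\xi_\mu,r)$. Define
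\[
a_\mu(D):=\sum_{\ell\in\Z^d}a_{\mu,\ell}\,e^{-|\ell|^2/N}T_\ell .
\]
The symbol $a_\mu$ is the convolution of the original cutoff with $(N/4\pi)^{d/2}e^{-N|\xi|^2/4}$. Hence
\begin{equation}\label{e:partition}
\sum_\mu a_\mu(D)=\Id,\qquad\|a_\mu(D)\|\leq1,\qquad\|\Pi^\perp_{\xi_\mu,2r}a_\mu(D)\|\leq e^{-cN}.
\end{equation}
Write $\Delta_\ell W:=W(\cdot+\ell)-W$, so that $[T_\ell,W]=(\Delta_\ell W)T_\ell$. Since $\sum_\ell(1+|\ell|)|a_{\mu,\ell}|<\infty$ and $e^{(C|\ell|-|\ell|^2)/N}$ is bounded, \eqref{e:analytic} and \eqref{e:temperate} give
\begin{equation}\label{e:commutator}
\|a_\mu(D)u\|_\pm\leq C\|u\|_\pm,\qquad\|[a_\mu(D),W]u\|_-\leq CN^{-1}\|u\|_+ .
\end{equation}

Finally, let $b(t):=(\pi N)^{-1/4}e^{-t^2/(2N)}$ and $q(t):=\int_t^\infty b^2\in[0,1]$. Given a unit vector $\nu$ and $s\in\R$, we write $b_s$, $b'_s$, and $q_s$ for the functions $b$, $b'$, and $q$ evaluated at $\nu\cdot x-s$.

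\begin{lemma}[Flux estimate]\label{l:flux}
Let $\nu$ be forward at $\xi$, and let $S\subset\R$ be an interval, possibly unbounded, of length at least $\sqrt N$. If $u\in\cD(P_0)$ and $f=Fu$, then
\[
\|1_{\{\nu\cdot x\in S\}}u\|^2\leq C\int_S\big(|\langle f,q_su\rangle|+\|b_sf\|^2\big)\,ds+C\|\Pi^\perp_{\xi,3r}u\|^2+e^{-cN}\|u\|^2.
\]
\end{lemma}

\begin{proof}
By \eqref{e:comm}, $2\Im\langle P_0u,q_su\rangle=\langle(V\cdot\nabla q_s)u,u\rangle$. Since $\nabla q_s=-\nu b_s^2$,
\[
\langle\nu\cdot Vb_su,b_su\rangle=-2\Im\langle f,q_su\rangle-2\langle q_s(\Im z+W\Gamma)u,u\rangle\leq2|\langle f,q_su\rangle|.
\]
We apply the definition of a forward direction to $v=b_su$, for which
\[
(P_0-\omega)b_su=b_sf-i(\nu\cdot V)b_s'u+i(\Im z+W\Gamma)b_su .
\]
For a small fixed $\eta>0$, let $\tilde b:=1_{\{|t|>\eta N\}}|b'|$. Then $|b'|\leq\eta b+\tilde b$ and $\int\tilde b^2\leq e^{-cN}$. Since $\eta$, $\Im z$, and $\sup W$ are small, the multiples of $\|b_su\|^2$ can be absorbed, and
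\[
\|b_su\|^2\leq C\big(|\langle f,q_su\rangle|+\|b_sf\|^2+\|\tilde b(\nu\cdot x-s)u\|^2+\|\Pi^\perp_{\xi,4r}b_su\|^2\big).
\]
Now integrate over $s\in S$. On the left, $\int_Sb(t-s)^2\,ds\geq c$ for $t\in S$. The third term on the right contributes at most $e^{-cN}\|u\|^2$. For the fourth term, Plancherel's theorem in $s$ gives
\[
\int_\R\|\Pi^\perp_{\xi,4r}b_su\|^2\,ds=\sqrt{\frac N\pi}\int_\R e^{-N\tau^2}\|\Pi^\perp_{\xi,4r}e^{i\tau\nu\cdot x}u\|^2\,d\tau\leq\|\Pi^\perp_{\xi,3r}u\|^2+e^{-cN}\|u\|^2,
\]
because $\Pi^\perp_{\xi,4r}e^{i\tau\nu\cdot x}\Pi_{\xi,3r}=0$ for $|\tau|\leq r$.
\end{proof}

\begin{theorem}[Bound on the free damped resolvent]\label{t:free}
For all $u\in\cD(P_0)$, we have $\|u\|_+\leq C\|Fu\|_-$. In particular, $\|F^{-1}\|\leq Ck$.
\end{theorem}

\begin{proof}
Let $f=Fu$, $u_\mu=a_\mu(D)u$, and $f_\mu=Fu_\mu$. By \eqref{e:commutator},
\[
\|u_\mu\|_+\leq C\|u\|_+,\qquad\|f_\mu\|\leq\|f_\mu\|_-\leq C\|f\|_-+CN^{-1}\|u\|_+ .
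\]
Apply Lemma \ref{l:flux} to $u_\mu$, with $\xi=\xi_\mu$, any $\nu\in\cF(\xi_\mu,\omega)$, and $S=[-C_0k,C_0k]$. Using \eqref{e:partition}, we obtain
\[
\|1_{\{|x|\leq C_0k\}}u_\mu\|^2\leq Ck\|f_\mu\|_-\|u_\mu\|_++C\|f_\mu\|^2+e^{-cN}\|u\|^2.
\]
We sum over $\mu$ and use $\|u\|^2\leq k\|u\|_+^2$ to get
\[
k^{-1}\|1_{\{|x|\leq C_0k\}}u\|^2\leq CX,\qquad X:=\|f\|_-\|u\|_++\|f\|_-^2+N^{-1}\|u\|_+^2 .
\]
Also, $\langle W\Gamma u,u\rangle\leq-\Im\langle f,u\rangle\leq X$. Since $\rho\leq2W+k^{-1}1_{\{|x|\leq C_0k\}}$ and $\Gamma^2\leq C_*\Gamma$, it follows that $\|\Gamma u\|_+^2\leq CX$. Finally, \eqref{e:Gamma} applied to $\rho^{1/2}u$ gives
\[
\|u\|_+\leq C\|\Gamma u\|_++C\|f\|_-+C\big(N^{-1}+\Im z+\sup W\big)\|u\|_+ .
\]
Thus $\|u\|_+^2\leq CX$, and the result follows for $N$ large.
\end{proof}

\begin{lemma}[Conservation of quasimomentum]\label{l:momentum}
For $G\in\{W,F^{-1}\}$, $\xi\in\T^d$, and $t>0$,
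\[
\|\Pi^\perp_{\xi,t+r}\,G\,\Pi_{\xi,t}\|\leq e^{-cN}.
\]
\end{lemma}

\begin{proof}
With $e_1,\dots,e_d$ the standard basis of $\Z^d$, let
\[
\Psi:=\dist(D,\xi)^2=2d-\sum_{j=1}^d\big(e^{-i\xi_j}T_{e_j}+e^{i\xi_j}T_{-e_j}\big).
\]
For $p\geq1$, the iterated commutator $\ad_\Psi^pW$ is a sum of $(2d)^p$ terms, each a unimodular multiple of
\[
(\Delta_{\ell_1}\cdots\Delta_{\ell_p}W)\,T_{\ell_1+\dots+\ell_p},\qquad\ell_1,\dots,\ell_p\in\{\pm e_1,\dots,\pm e_d\}.
\]
Up to sign, the difference at $x$ is an average of a $p$th derivative of $W$ over points within distance $p$ of $x$. Hence \eqref{e:analytic} and \eqref{e:temperate} give $\|(\ad^p_\Psi W)u\|_-\leq p!\,(C_1/N)^p\|u\|_+$, with $C_1$ independent of $p$. If $\lambda=\eta N$ and $C_1\eta\leq1/2$, then
\[
\big\|(e^{\lambda\Psi}We^{-\lambda\Psi}-W)u\big\|_-\leq\sum_{p\geq1}\frac{\lambda^p}{p!}\|(\ad_\Psi^pW)u\|_-\leq2C_1\eta\|u\|_+ .
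\]
The operator $e^{\lambda\Psi}$ commutes with $P_0$ and $\Gamma$. For a small fixed $\eta$, Theorem \ref{t:free} therefore gives $\|u\|_+\leq C\|e^{\lambda\Psi}Fe^{-\lambda\Psi}u\|_-$. Thus $\|e^{\lambda\Psi}Ge^{-\lambda\Psi}\|\leq Ck$ for both choices of $G$, and
\[
\|\Pi^\perp_{\xi,t+r}G\Pi_{\xi,t}\|\leq Ck\,\|\Pi^\perp_{\xi,t+r}e^{-\lambda\Psi}\|\,\|e^{\lambda\Psi}\Pi_{\xi,t}\|\leq Cke^{-\eta r^2N}.\qedhere
\]
\end{proof}

The half-spaces upstream and downstream of $kK$ are
\[
H_\nu^-:=\{x:\nu\cdot x\leq k(\min\nu\cdot K-\delta)\},\qquad H_\nu^+:=\{x:\nu\cdot x\geq k(\max\nu\cdot K+\delta)\}.
\]

\begin{lemma}[No propagation upstream]\label{l:upstream}
Let $f=\chi f$ with $\|f\|\leq1$, and let $u=F^{-1}a_\mu(D)f$. If $\nu$ is forward at $\xi_\mu$, then
\[
\|u\|\leq Ck,\qquad\|\Pi^\perp_{\xi_\mu,3r}u\|\leq e^{-cN},\qquad\|1_{H^-_\nu}u\|\leq e^{-cN}.
\]
The same bounds hold for $(F^*)^{-1}a_\mu(D)f$, with $H_\nu^+$ in place of $H_\nu^-$.
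\end{lemma}

\begin{proof}
The first two bounds follow from Theorem \ref{t:free}, \eqref{e:partition}, and Lemma \ref{l:momentum}.

For the third, let $s=k\min\nu\cdot K-t$ with $t\geq\delta k$, and consider the sum defining $a_\mu(D)f$. The terms with $|\ell|\leq t/2$ are supported in $\{\nu\cdot x-s\geq t/2\}$, where $q_s+b_s\leq Ce^{-t^2/(8N)}$. The other terms have total norm at most $Ce^{-t^2/(4N)}$. Hence
\[
\|q_sa_\mu(D)f\|+\|b_sa_\mu(D)f\|\leq Ce^{-t^2/(8N)}.
\]
Since $N\leq k$, the integral of the right-hand side over $t\geq\delta k$ is at most $e^{-cN}$. The third bound now follows from Lemma \ref{l:flux} with $S=(-\infty,k(\min\nu\cdot K-\delta)]$.

For the adjoint, note that $-F^*=(-P_0)-(-\bar z)-iW\Gamma$ has the same form as $F$. Passing to $-P_0$ replaces $V$ by $-V$, so $-\nu$ is forward for this operator. Finally, $H^-_{-\nu}=H^+_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:agree}]
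Let $F$ and $F'$ be the operators with $W=W_{k,L}$ and $W'=W_{2k,2L}$. By \eqref{e:sigma}, Theorem \ref{t:free}, and a Neumann series,
\[
\|F_0^{-1}\|\leq Ck,\qquad\|F_0^{-1}-F^{-1}\|\leq Ck^2e^{-k}.
\]
It remains to compare $F^{-1}$ with $(P_0-z)^{-1}$. We claim that
\begin{equation}\label{e:dyadic}
\|\chi(F^{-1}-F'^{-1})\chi\|\leq e^{-cN}.
\end{equation}
Let $f=\chi f$ and $g=\chi g$ be unit vectors, and put $u_\mu=F^{-1}a_\mu(D)f$ and $v_\mu=(F'^*)^{-1}a_\mu(D)g$. By the resolvent identity,
\[
\langle(F^{-1}-F'^{-1})f,g\rangle=\sum_{\mu,\mu'}\big\langle i(W-W')\Gamma u_\mu,v_{\mu'}\big\rangle .
\]
We show that each term is $O(e^{-cN})$.

Suppose first that $\dist(\xi_\mu,\xi_{\mu'})>7r$. By Lemma \ref{l:upstream}, we may replace $u_\mu$ by $\Pi_{\xi_\mu,3r}u_\mu$ and $v_{\mu'}$ by $\Pi_{\xi_{\mu'},3r}v_{\mu'}$. The balls $B(\xi_\mu,4r)$ and $B(\xi_{\mu'},3r)$ are disjoint, so Lemma \ref{l:momentum} for $W$ and $W'$ gives the bound.

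Suppose instead that $\dist(\xi_\mu,\xi_{\mu'})\leq7r$. By Lemma \ref{l:positive},
\[
\R^d=k\Qs\cup\bigcup_{\nu\in\cF(\xi_\mu,\omega)}(H_\nu^-\cup H_\nu^+).
\]
By \eqref{e:forward}, each of these $\nu$ is forward at both $\xi_\mu$ and $\xi_{\mu'}$. The factor $W-W'$ is exponentially small on $k\Qs$, the factor $u_\mu$ is exponentially small on $H_\nu^-$, and the factor $v_{\mu'}$ is exponentially small on $H_\nu^+$. In each case the other factors are $O(k)$. This proves \eqref{e:dyadic}.

We now apply \eqref{e:dyadic} with $(k,L)$ replaced by $(2^nk,2^nL)$, $n\geq0$. For $k\geq8$, the ratio $N/\log k$ increases with $n$, and $N$ is replaced by a number at least $(3/2)^nN$. Also, $kK\subset2^nkK$. Since $\sup W_{2^nk,2^nL}\to0$ and $\Im z>0$, the damped resolvents converge in norm to $(P_0-z)^{-1}$. Hence
\[
\big\|\chi\big(F^{-1}-(P_0-z)^{-1}\big)\chi\big\|\leq\sum_{n\geq0}e^{-c(3/2)^nN}\leq Ce^{-cN}.\qedhere
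\]
\end{proof}

\section{Results about the truncated damped resolvent}

Let $F_\tr:=P_\sigma-z$, $\Lambda_\sigma:=\|\chi F_\tr^{-1}\chi\|$, and $Z_t:=\R^d\setminus t\Qs$. Choose smooth cutoffs $\phi$ and $\psi$ with values in $[0,1]$ such that
\begin{gather*}
\phi=0\text{ near }k\Qb,\qquad\phi=1\text{ outside }kK,\qquad|\nabla\phi|\leq C/k,\\
\psi\in C_c^\infty((k+L)\Qs),\qquad\psi=1\text{ on }(k+5L/6)\Qs,\qquad|\nabla\psi|\leq C/L.
\end{gather*}

\begin{lemma}[Decay in the layer]\label{l:decay}
For $G\in\{F_\tr,F_\tr^*\}$ and $v\in\cD(P_\tr)$,
\[
\|1_{Z_{k+5L/6}}v\|\leq C(\log k)\|1_{Z_k}Gv\|+e^{-cN}\|v\|.
\]
\end{lemma}

\begin{proof}
Suppose first that $v$ is supported in $Z_{k+2L/3}$. Taking the imaginary part of $\langle Gv,v\rangle$ and using \eqref{e:sigma}, we find that $\|\Gamma v\|^2\leq C(\log k)\|Gv\|\|v\|$. Since $\Im z$ and $\sigma$ are small, \eqref{e:Gamma} gives $\|v\|\leq C\|\Gamma v\|+C\|Gv\|$. Thus $\|v\|\leq C(\log k)\|Gv\|$.

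For general $v$ and $t\geq k+2L/3$, apply this bound to $\zeta v$, where $\zeta$ is supported in $Z_t$, equals one on $Z_{t+h}$, and satisfies $|\nabla\zeta|\leq C/h$. If $h$ is a large enough multiple of $\log k$, then
\[
\|1_{Z_{t+h}}v\|\leq C(\log k)\|1_{Z_k}Gv\|+\tfrac12\|1_{Z_t}v\|.
\]
The result follows after $\lfloor L/(6h)\rfloor\geq cN$ iterations.
\end{proof}

\begin{lemma}[Bounding the truncated resolvent by its cutoff]\label{l:inherit}
We have $\|F_\tr^{-1}\|\leq C(k+\Lambda_\sigma)$.
\end{lemma}

\begin{proof}
Let $(G,G_0)$ be $(F_\tr,F_0)$ or $(F_\tr^*,F_0^*)$. If $v\in\cD(P_\tr)$, then $\phi\psi v\in\cD(P_0)$ and
\begin{equation}\label{e:cut}
G_0(\phi\psi v)=\phi\psi Gv-i(V\cdot\nabla\phi)v-i(V\cdot\nabla\psi)v.
\end{equation}
We have $\|v\|\leq\|\chi v\|+\|\phi\psi v\|+\|1_{Z_{k+5L/6}}v\|$. The bound $\|G_0^{-1}\|\leq Ck$ therefore gives
\[
\|v\|\leq Ck\|Gv\|+C\|\chi v\|+CkL^{-1}\|1_{Z_{k+5L/6}}v\|.
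\]
By Lemma \ref{l:decay}, it follows that $\|v\|\leq Ck\|Gv\|+C\|\chi v\|$. With $G=F_\tr^*$, this shows that $\|\chi F_\tr^{-1}\|=\|(F_\tr^*)^{-1}\chi\|\leq C(k+\Lambda_\sigma)$. With $G=F_\tr$, it then gives the result.
\end{proof}

\section{Proof of Theorem \ref{t:main} and its corollaries}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that $\Im z>0$, and write $\Lambda=\Lambda(z)$. Let $f=\chi f$ and $g=\chi g$ be unit vectors, and put
\[
u=R(z)f,\qquad v=(F_\tr^*)^{-1}g,\qquad\tilde v=\phi\psi v.
\]
By \eqref{e:comm} and \eqref{e:cut}, we have $(P_0-z)\phi u=\tilde f$ and $F_0^*\tilde v=\tilde g+E$, where
\[
\tilde f:=\phi f-i(V\cdot\nabla\phi)u,\qquad\tilde g:=\phi g-i(V\cdot\nabla\phi)v,\qquad E:=-i(V\cdot\nabla\psi)v.
\]
The functions $\tilde f$ and $\tilde g$ are supported in $kK$, with $\|\tilde f\|\leq C(1+\Lambda)$ and $\|\tilde g\|\leq C(1+\Lambda_\sigma)$. Since $g$ vanishes on $Z_k$, Lemmas \ref{l:decay} and \ref{l:inherit} give $\|E\|\leq e^{-cN}(1+\Lambda_\sigma)$.

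Now $\psi v\in\cD(P)$ and $(P-\bar z)\psi v=g+E-i\sigma\Gamma\tilde v$. Moreover, $\phi=1$ on the supports of $E$ and $\sigma$. Therefore
\begin{align*}
\langle F_\tr^{-1}f,g\rangle-\langle R(z)f,g\rangle&=\langle(P-z)u,\psi v\rangle-\langle u,g\rangle=\langle\phi u,E-i\sigma\Gamma\tilde v\rangle\\
&=\langle\phi u,(P_0-\bar z)\tilde v-\tilde g\rangle\\
&=\big\langle\big(F_0^{-1}-(P_0-z)^{-1}\big)\tilde f,\tilde g\big\rangle+\langle F_0^{-1}\tilde f,E\rangle .
\end{align*}
Let $\mathcal E$ denote the left-hand side of \eqref{e:main}. By Theorem \ref{t:agree}, there is $c_1>0$ such that
\[
\mathcal E\leq e^{-c_1N}(1+\Lambda)(1+\Lambda_\sigma).
\]
Take $c=c_1/4$ and suppose that $\Lambda<e^{cN}$. Then $\Lambda_\sigma\leq\Lambda+\mathcal E\leq\Lambda+\frac12(1+\Lambda_\sigma)$, so that $\Lambda_\sigma\leq2\Lambda+1$. It follows that $\mathcal E\leq8e^{-2cN}\leq e^{-cN}$. The bound on $F_\tr^{-1}$ follows from Lemma \ref{l:inherit}.

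If $z=\omega$ is real, these bounds hold at $\omega+i\e$ for all small $\e>0$. The resolvent of $P_\sigma$ thus stays bounded as $\e\downarrow0$, so $\omega$ is in the resolvent set. Both bounds pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:helm}]
In the variable $x=ky$, let $B=-i\mathsf A^{1/2}\nabla\mathsf m^{-1/2}$, with domain $\mathsf m^{1/2}$ times the form domain of $\mathsf P$. Let $P=\left(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\right)$, and define $P_\tr$ from $\mathsf P^D$ in the same way. Take $I=\{1\}$, and let $\Gamma$ be the projection onto the first component. The assumptions of Theorem \ref{t:main} hold by Proposition \ref{p:hyp}(i), (iii).

The $(1,1)$ block of $R(z)$ is $z(B^*B-z^2)^{-1}$, and $B^*B$ is unitarily equivalent to $\mathsf P$. If $(P-z)u=f$ with $z$ near $1$, then Caccioppoli's inequality bounds $u_2$ locally in $L^2$ by $u_1$ and $f$ on a slightly larger set. This controls the $(2,1)$ block. Taking adjoints controls the $(1,2)$ block, and a second use of the inequality controls the $(2,2)$ block. Hence $\Lambda(1)\leq C(1+\|1_{\Qs}R_{\mathsf P}1_{\Qs}\|)$.

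Finally, $(P_\sigma-1)u=(f_1,0)$ is equivalent to $u_2=Bu_1$ and $(B^*B-1-i\sigma)u_1=f_1$. Thus \eqref{e:main} gives the stated bound after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:time}]
For $z=\omega+i/T$, we have $\hat U(z)=-iR(z)\hat f(z)$ and $\hat U_\sigma(z)=-i(P_\sigma-z)^{-1}\hat f(z)$. Both resolvents have norm at most $T<e^{cN}$. We use \eqref{e:main} for $\omega\in I$ and the bound $2T$ for $\omega\notin I$. The result follows from Plancherel's theorem applied to $e^{-t/T}(\chi U-\chi U_\sigma)$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}

Put $g:=1/\cos\vartheta$, so that $\omega=\kappa g$. The image of $\mathcal U$ in the variables $(\kappa,g)$ is a compact subset of $(0,\infty)^2$. It contains a product $I_1\times I_2$ of nondegenerate compact intervals.

\subsection{The upper bound}

We apply Theorem \ref{t:main} with $d=1$, $k=L$, $\Qs=(-1,1)$, $K=[-\frac12,\frac12]$, frequency $\kappa$, and
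\[
P=P_0=\begin{pmatrix}0&-i\partial_x\\-i\partial_x&0\end{pmatrix},\qquad\Gamma=\begin{pmatrix}g&0\\0&0\end{pmatrix}.
\]
We truncate to $(-2L,2L)$ with the given boundary condition. The explicit Green's function shows that $\Lambda(\kappa)\leq CL$, and all the constants are uniform over $\mathcal U$.

For the source $(e^{i\kappa x}1_{[0,1]},0)$, the first component of the outgoing solution equals $\frac i2e^{i\kappa x}$ for $x>1$. On $(-L,L)$, the first component of the truncated solution differs from it by $\frac i2(A_+e^{i\kappa x}+A_-e^{-i\kappa x})$ for some constants $A_\pm$. By \eqref{e:main}, $|A_\pm|\leq Ce^{-cL/\log L}$. The upper bound follows, since $|\cR_\sigma|=|A_-|/|1+A_+|$.

\subsection{The lower bound}

Let $0\leq\sigma\in L^1(0,L)$, and suppose that $|\cR_\sigma|\leq e^{-A}$ on $\mathcal U$. From now on, constants depend only on $\mathcal U$. We prove that, for $A$ large,
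\begin{equation}\label{e:goal}
L\geq cA\log A.
\end{equation}
This implies the lower bound, because \eqref{e:goal} fails for $A=CL/\log L$ when $C$ and $L$ are large.

Put $s=-i\kappa$ and write $y=\alpha+\beta$ and $y'=s(\beta-\alpha)$. Then \eqref{e:ode} becomes
\[
\alpha'=-s\alpha-\tfrac12g\sigma(\alpha+\beta),\qquad\beta'=s\beta+\tfrac12g\sigma(\alpha+\beta),\qquad\beta(L)=\pm\alpha(L).
\]
With the normalisation $\alpha(L)=1$, the solution is entire in $(s,g)$. If $\Re s\geq0$ and $\Re g\geq0$, then
\[
(|\alpha|^2-|\beta|^2)'=-2(\Re s)(|\alpha|^2+|\beta|^2)-(\Re g)\,\sigma|\alpha+\beta|^2\leq0.
\]
Hence $|\beta|\leq|\alpha|$ and $\alpha\neq0$ on $[0,L]$. The function $R_x(s,g):=\beta(x)/\alpha(x)$ is therefore holomorphic near $\{\Re s\geq0,\ \Re g\geq0\}$, and $|R_x|\leq1$ on this set. It satisfies $R_0(-i\kappa,g)=\cR_\sigma$, $|R_L|=1$, and
\begin{equation}\label{e:riccati}
\partial_xR_x=2sR_x+\tfrac12g\sigma(x)(1+R_x)^2 .
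\end{equation}

We use two cases of the two-constants theorem \cite[\S4.3]{Ra}. There is $\theta\in(0,1)$ such that, for $0<\e\leq1$ and for $G$ holomorphic near the closed right half-plane and bounded by one on it,
\begin{align}
|G|\leq\e\text{ on }-iI_1\quad&\Longrightarrow\quad|G(1)|\leq\e^\theta,\label{e:tc1}\\
|G|\leq\e\text{ on }I_2\quad&\Longrightarrow\quad|G(g)|\leq\e^\theta\text{ for }|g-1|\leq\tfrac12.\label{e:tc2}
\end{align}
By \eqref{e:tc2},
\begin{equation}\label{e:R0}
|R_0(s,g)|\leq e^{-\theta A}\qquad\text{for }s\in-iI_1,\ |g-1|\leq\tfrac12 .
\end{equation}

Let $\Phi(x):=\int_0^x\sigma$. Fix $\e_*\in(0,1/8]$ with $(3\e_*)^\theta\leq1/2$, and take $A$ so large that $e^{-\theta A}<\e_*$. For $s\in-iI_1$, \eqref{e:riccati} and \eqref{e:R0} give $|R_x(s,1)|\leq\e_*+2\Phi(x)$. Since $|R_L|=1$, there is $x_*\in(0,L)$ with $\Phi(x_*)=\e_*$. By \eqref{e:tc1},
\begin{equation}\label{e:half}
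|R_x(1,1)|\leq\tfrac12\qquad\text{for }0\leq x\leq x_*.
\end{equation}

For $a\in[0,x_*]$ and $n\geq1$, let $G_{a,n}(s):=\frac1{n!}\partial_g^nR_a(s,1)$. The next two lemmas bound $G_{a,n}(1)$ from above and from below.

\begin{lemma}[Upper bound on the Taylor coefficients]\label{l:above}
If $\Phi(a)\leq\e\leq\e_*$ and $\e^n\geq e^{-\theta A}$, then $|G_{a,n}(1)|\leq3\cdot8^n\e^{\theta n}$.
\end{lemma}

\begin{proof}
Fix $s\in-iI_1$, and let $\widetilde R_x$ solve \eqref{e:riccati} with $\widetilde R_0=0$. Suppose that $|g|\leq1/(4\e)$ and $x\leq a$. As long as $|\widetilde R|\leq1$, we have $|\widetilde R_x|\leq2|g|\Phi(x)\leq1/2$. Hence $\widetilde R_a$ exists, is holomorphic in this disc, and is bounded there by $1/2$. The disc contains $\{|g-1|\leq1/(8\e)\}$.

For $|g-1|\leq1/2$, Gronwall's inequality and \eqref{e:R0} give
\[
|R_a-\widetilde R_a|\leq e^{2|g|\e}|R_0|\leq2e^{-\theta A}.
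\]
Applying Cauchy's estimates to $\widetilde R_a$ and to $R_a-\widetilde R_a$ separately, we obtain
\[
|G_{a,n}(s)|\leq(8\e)^n+2^{n+1}e^{-\theta A}\leq3(8\e)^n\qquad\text{for }s\in-iI_1.
\]
Cauchy's estimates also give $|G_{a,n}(s)|\leq2^n$ for all $\Re s\geq0$. The result follows from \eqref{e:tc1} applied to $G_{a,n}/(3\cdot8^n)$.
\end{proof}

\begin{lemma}[Lower bound on the Taylor coefficients]\label{l:below}
If $h>0$ and $E\subset[a,\min\{a+h,x_*\}]$ is an interval of length at most one, then
\[
|G_{a,n}(1)|\geq\tfrac14e^{-2h}\Big(\frac1{8e}\int_E\sigma\Big)^n.
\]
\end{lemma}

\begin{proof}
Set $s=1$ and renormalise so that $\alpha(a)=1$. Then $y_g:=\alpha+\beta$ solves $-y''+(1+g\sigma)y=0$ on $[a,L]$, with $y(a)-y'(a)=2$ and the given condition at $L$. Moreover, $R_a(1,g)=y_g(a)-1$.

Let $\cG$ be the Green's operator of $-\partial_x^2+1+\sigma$ on $[a,L]$ with the corresponding homogeneous boundary conditions. Then $y_g=y_1-(g-1)\cG\sigma y_g$. Expanding in powers of $g-1$, we find that
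\begin{equation}\label{e:born}
(-1)^nG_{a,n}(1)=\big((\cG\sigma)^ny_1\big)(a).
\end{equation}
The kernel of $\cG$ is $\cG(x,x')=\frac12\varphi(\min\{x,x'\})\,y_1(\max\{x,x'\})$, where $\varphi''=(1+\sigma)\varphi$ and $\varphi(a)=\varphi'(a)=1$. Since $\sigma\geq0$, we have $\varphi(x)\geq e^{x-a}$. Next, with $R_x=R_x(1,1)\in[-1,1]$,
\[
y_1(x)=(1+R_x)\exp\Big(-(x-a)-\frac12\int_a^x\sigma(t)(1+R_t)\,dt\Big).
\]
Thus $y_1\geq0$ on $[a,L]$, and \eqref{e:half} gives $y_1(x)\geq\frac14e^{-(x-a)}$ on $[a,x_*]$. It follows that $\cG(x,x')\geq0$ everywhere, and that $\cG(x,x')\geq\frac18e^{-|x-x'|}$ on $[a,x_*]^2$.

The $n$-fold integral in \eqref{e:born} therefore has a nonnegative integrand. Restricting it to $E^n$ gives the result.
\end{proof}

\begin{proof}[Proof of \eqref{e:goal}]
Let $h:=\theta^2A/8$. Suppose that $a\in[0,x_*]$ and $\Phi(a)\leq\e$, where $e^{-\theta A}\leq\e\leq\e_*$. Put
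\[
n:=\Big\lfloor\frac{\theta A}{\log(1/\e)}\Big\rfloor\geq\frac{\theta A}{2\log(1/\e)}.
\]
Then $\e^n\geq e^{-\theta A}$ and $e^{2h/n}\leq\e^{-\theta/2}$. By Lemmas \ref{l:above} and \ref{l:below}, every interval $E$ as in Lemma \ref{l:below} satisfies
\[
\int_E\sigma\leq Ce^{2h/n}\e^\theta\leq C\e^{\theta/2}.
\]
Summing over at most $h+1$ such intervals, we obtain
\begin{equation}\label{e:step}
\Phi\big(\min\{a+h,x_*\}\big)\leq CA\e^{\theta/2}.
\end{equation}

Define $\e_j:=\exp(-\theta A(\theta/4)^j)$ for $j\geq0$. Let $j_*$ be the largest $j$ with $\e_j\leq e^{-\sqrt A}$, so that $j_*\geq c\log A$. If $A$ is large and $j\leq j_*$, then
\[
\e_j<\e_*\qquad\text{and}\qquad CA\e_j^{\theta/2}\leq\e_j^{\theta/4}=\e_{j+1}.
\]
We have $\Phi(0)=0$ and $\Phi(x_*)=\e_*$. By \eqref{e:step} and induction, $jh<x_*$ and $\Phi(jh)\leq\e_j$ for all $j\leq j_*$. Hence $L>j_*h\geq cA\log A$, and the proof of Theorem \ref{t:sharp} is complete.
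\end{proof}

\end{document}
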